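\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title[Partitions with prescribed barycenters]{Partitions with prescribed barycenters and the noise threshold of qutrit measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

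\begin{document}

\begin{abstract}
We show that the generalized measurements (POVMs) on $\CC^3$, mixed with white noise, are all jointly measurable if and only if the visibility is at most $5/12$. Thus the two-qutrit isotropic state has the same steering threshold for POVMs as for projective measurements. The analogous statement was previously known for qubits. We treat the question as one about partitions of complex projective space into sets with prescribed measures and barycenters. The extremal partitions are cut out by halfspaces, and we control them by differentiating an inequality for truncated means. In dimension $d$ we also obtain a lower bound which shows that the threshold is $(1+o(1))\ln d/d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A partition problem}

Suppose that complex projective space has to be divided into pieces of given sizes, and that each piece is assigned a direction. How far can the barycenters of all the pieces be pushed, simultaneously, in their directions?

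To make this precise, let $d\ge2$ and let $\Herm_d$ be the space of Hermitian $d\times d$ matrices, with the scalar product $\ip AB=\tr(AB)$. Let $\Omega_d\subset\Herm_d$ be the set of orthogonal projections of rank one, and let $\mu$ be its unitarily invariant probability measure. The barycenter of a set $C\subset\Omega_d$ of positive measure is $b(C)=\frac1{\mu(C)}\int_CX\dd\mu(X)$. In particular, $b(\Omega_d)=I/d$.

A \emph{frame} will mean a finite family of projections $P_1,\dots,P_m\in\Omega_d$, with weights $\alpha_j>0$, such that
\begin{equation}\label{eq:frame}
\sum_{j=1}^m\alpha_jP_j=I .
\end{equation}
Taking traces gives $\sum_j\alpha_j=d$. We call $\eta\in[0,1]$ \emph{attainable in dimension $d$} if for every frame there is a Borel partition $C_1,\dots,C_m$ of $\Omega_d$ with
\begin{equation}\label{eq:target}
\mu(C_j)=\frac{\alpha_j}{d},\qquad b(C_j)=\eta P_j+(1-\eta)\frac Id\qquad(1\le j\le m).
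\end{equation}
Our main result answers the opening question for $d=3$.

\begin{theorem}\label{thm:main}
A number $\eta\in[0,1]$ is attainable in dimension $3$ if and only if $\eta\le 5/12$.
\end{theorem}

\subsection{Relation to joint measurability and steering}

A \emph{POVM} on $\CC^d$ is a finite family $M=(M_i)$ of positive semidefinite matrices whose sum is $I$. It is \emph{projective} if all the $M_i$ are projections. Its noisy version with \emph{visibility} $\eta$ is
\[
M_i^\eta=\eta M_i+(1-\eta)\tr(M_i)\frac Id .
\]
A collection of POVMs is \emph{jointly measurable} if all its members can be obtained by classical processing of the outcome of a single measurement, which may have a continuum of outcomes.

The \emph{isotropic state} on $\CC^d\otimes\CC^d$ is $\rho_\eta=\eta\,\Phi\Phi^*+(1-\eta)I/d^2$, where $\Phi=d^{-1/2}\sum_le_l\otimes e_l$. A state $\rho$ is \emph{unsteerable} for a class of POVMs if there is a random density matrix $Y$ with the following property. For every $M$ in the class there are random variables $q_i\ge0$, with $\sum_iq_i=1$, such that
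\[
\tr_1\big((M_i\otimes I)\rho\big)=\EE[q_iY].
\]
Here $\tr_1$ is the trace over the first factor. The state $\rho_\eta$ is unsteerable for a class of POVMs exactly when their noisy versions are jointly measurable \cite{QVB,UMG}.

Wiseman, Jones and Doherty \cite{WJD} proved that $\rho_\eta$ is unsteerable for projective measurements if and only if $\eta\le\eta_d$, where
\[
\eta_d=\frac{H_d-1}{d-1},\qquad H_d=1+\frac12+\dots+\frac1d .
\]
See also \cite{APBTA}, and Werner's paper \cite{Werner}, in which models of this kind originate. We have $\eta_2=1/2$ and $\eta_3=5/12$. These works left the case of general measurements open.

\begin{problem}\label{prob:main}
Is $\rho_{\eta_d}$ unsteerable for all POVMs? Equivalently, are all POVMs on $\CC^d$ jointly measurable at visibility $\eta_d$?
\end{problem}

For $d=2$ this was Problem 39 on the IQOQI list of open quantum problems. It was answered affirmatively by Renner \cite{Renner} and by Zhang and Chitambar \cite{ZC}, and the extension to higher dimensions is raised in \cite{Renner}.

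For $d\ge3$, Almeida, Pironio, Barrett, T\'oth and Ac\'in \cite{APBTA} adapted a model of Barrett \cite{Barrett} and reached the visibility
\begin{equation}\label{eq:barrett}
\frac{(3d-1)(d-1)^{d-1}}{(d+1)d^d}.
\end{equation}
This equals $8/27$ for $d=3$, and is asymptotic to $3/(ed)$. Kotowski and Oszmaniec \cite{KO} reached $c\,\eta_d$, for a universal constant $0<c<1$, by simulating noisy POVMs with projective measurements.

The parallel question for Werner states, in which the barycenters are pushed away from the $P_j$, was studied by Nguyen and G\"uhne \cite{NG}. It was very recently settled in all dimensions by Zhang and Chen \cite{ZhangChen}. The two questions are equivalent for $d=2$, where $X\mapsto I-X$ is a symmetry of $\Omega_2$. There is no such symmetry for $d\ge3$.

Theorem \ref{thm:main} settles Problem \ref{prob:main} for qutrits.

\begin{corollary}\label{cor:qutrit}
For $d=3$ and $\eta\in[0,1]$, the following are equivalent.
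\begin{enumerate}
\item $\eta\le5/12$.
\item The collection of all noisy POVMs $M^\eta$ is jointly measurable.
\item The state $\rho_\eta$ is unsteerable for all POVMs.
\end{enumerate}
In this range $\rho_\eta$ has a local hidden variable model for arbitrary POVMs on both sides.
\end{corollary}

We do not determine the exact threshold for $d\ge4$, but we obtain a bound which is asymptotically sharp. Put
\begin{equation}\label{eq:lambda}
\lambda_d=\int_0^\infty e^{-x-dE_1(x)}\dd x,\qquad E_1(x)=\int_x^\infty\frac{e^{-y}}{y}\dd y .
\end{equation}

\begin{theorem}\label{thm:general}
Every $\eta\in[0,\lambda_d]$ is attainable in dimension $d$. For such $\eta$, all noisy POVMs $M^\eta$ on $\CC^d$ are jointly measurable and $\rho_\eta$ is unsteerable for all POVMs. Moreover,
\[
\frac{\ln d-\ln(1+\ln d)-1}{d}\le\lambda_d\le\eta_d ,
\]
so that $\lambda_d/\eta_d\to1$ as $d\to\infty$.
\end{theorem}

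For example, $\lambda_4\approx0.337$ and $\eta_4\approx0.361$, whereas \eqref{eq:barrett} is approximately $0.232$.

\subsection{An approach through truncated means}

Our formulation in terms of prescribed barycenters is suggested by the work of Gilboa, Haim-Kislev and Slomka \cite{GHS}. They show that a set of largest measure with a given barycenter is a halfspace. They use this to turn a volume problem into an inequality for a truncated mean, which they study by differentiating with respect to the position of the halfspace.

Our argument has a similar outline, with several sets at once. The extremal partitions consist of intersections of halfspaces, namely the domains of linearity of a convex function $G$ on $\Herm_d$. The task is therefore to bound $\EE\,G(X)$ from below, where $X$ has law $\mu$.

For a suitable family of halfspaces $\cH_\varepsilon$, we show that the truncated mean $\EE[G(X)\mid X\in\cH_\varepsilon]$ is at least the mean of $G$ over a linear image of $X$. The derivative at $\varepsilon=0$ compares $\mu$ with a measure on a projective hyperplane, at the price of a linear distortion. For $d=3$ we average over the projective lines which join two points of the frame, and cut each line in two. The resulting barycenters are not those in \eqref{eq:target}. However, their error and the distortion are governed by the same operator, and can be made to cancel.

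\subsection*{Outline}
Section \ref{sec:extremal} reduces attainability to an inequality for convex functions and proves the upper bound. The inequality for truncated means and its derivative are the subject of Section \ref{sec:truncated}. Both theorems are proved in Section \ref{sec:partitions}, and Section \ref{sec:questions} lists some remaining questions. Two standard computations are deferred to Appendix \ref{sec:appendix}.

\section{Extremal partitions}\label{sec:extremal}

In this section we describe the measures and barycenters which a partition of $\Omega_d$ can have. Since $\tr X=1$ on $\Omega_d$, both $\mu(C)$ and $b(C)$ are encoded in the single matrix $\int_CX\dd\mu$.

By a \emph{test function} we mean a function of the form
\[
G(X)=\max_{1\le i\le r}\ip{Z_i}{X},\qquad Z_1,\dots,Z_r\in\Herm_d .
\]
It is convex and positively homogeneous, and hence subadditive. We write $\nabla G(X)=Z_i$, where $i$ is the first index at which the maximum is attained. Then
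\begin{equation}\label{eq:subgradient}
\ip{\nabla G(X)}{X}=G(X),\qquad \ip{\nabla G(X)}{Y}\le G(Y)\qquad(X,Y\in\Herm_d).
\end{equation}

The next proposition is the halfspace principle for several sets. It is not new. In steering theory it is the criterion of Nguyen, Milne, Vu and Jevtic \cite{NMVJ}.

\begin{proposition}\label{prop:halfspaces}
Let $S_1,\dots,S_m\in\Herm_d$. There is a Borel partition $C_1,\dots,C_m$ of $\Omega_d$ with $\int_{C_j}X\dd\mu=S_j$ for all $j$ if and only if
\begin{equation}\label{eq:criterion}
\sum_{j=1}^m\ip{Z_j}{S_j}\le\int\max_j\ip{Z_j}{X}\dd\mu(X)\qquad\text{for all }Z_1,\dots,Z_m\in\Herm_d .
\end{equation}
\end{proposition}

\begin{proof}
The tuples $(q_j)\in L^\infty(\mu)^m$ with $q_j\ge0$ and $\sum_jq_j=1$ form a convex, weak-$*$ compact set. Hence the corresponding tuples $(\int q_jX\dd\mu)_j$ form a compact convex set $\mathcal K\subset\Herm_d^m$. For any such $(q_j)$,
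\[
\sum_jq_j(X)\ip{Z_j}{X}\le\max_j\ip{Z_j}{X}.
\]
Equality holds when $q_j$ is the indicator of the intersection of halfspaces
\[
\{X:\ip{Z_j-Z_k}{X}>0\text{ for }k<j,\quad \ip{Z_j-Z_k}{X}\ge0\text{ for }k>j\}.
\]
Thus the right-hand side of \eqref{eq:criterion} is the support function of $\mathcal K$, and \eqref{eq:criterion} says that $(S_j)\in\mathcal K$.

It remains to replace the $q_j$ by indicators. The theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW} states that, given finitely many integrable functions $f$ on a non-atomic probability space and $(q_j)$ as above, there is a partition $(C_j)$ with $\int_{C_j}f=\int q_jf$ for all $j$ and all these $f$. We apply it to the coordinates of $X$.
\end{proof}

\begin{remark}
Take $m=2$, $Z_1=\Theta-cI$ and $Z_2=0$, and suppose that $\cH=\{X\in\Omega_d:\ip\Theta X>c\}$ has positive measure. For a set $C$ and its complement, \eqref{eq:criterion} reads
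\[
\mu(C)\big(\ip\Theta{b(C)}-c\big)\le\mu(\cH)\big(\ip\Theta{b(\cH)}-c\big).
\]
So $b(C)=b(\cH)$ implies $\mu(C)\le\mu(\cH)$. This is the isobarycentric inequality of \cite{GHS}.
\end{remark}

\begin{lemma}\label{lem:reduction}
Let $\eta\in[0,1]$. Suppose that for every frame and every test function $F$,
\begin{equation}\label{eq:enough}
\sum_j\frac{\alpha_j}{d}\,F\Big(\eta P_j+(1-\eta)\frac Id\Big)\le\int F\dd\mu .
\end{equation}
Then every number in $[0,\eta]$ is attainable in dimension $d$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:enough} is convex in $\eta$, and the inequality holds at $\eta=0$ by Jensen's inequality. It therefore holds at every $\eta'\in[0,\eta]$. Taking $F=\max_j\ip{Z_j}{\cdot}$ gives \eqref{eq:criterion} for $S_j=\frac{\alpha_j}d\big(\eta'P_j+(1-\eta')I/d\big)$.
\end{proof}

We shall compute with $\mu$ by means of the following facts, which are proved in Appendix \ref{sec:appendix}. Let $\Delta=\{u\in[0,\infty)^d:\sum_lu_l=1\}$.

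\begin{claim}\label{claim:coordinates}
Let $u$ be uniform on $\Delta$, let $\theta_1,\dots,\theta_d$ be uniform on $[0,2\pi)$, and let $\beta$ have density $d(1-\beta)^{d-1}$ on $[0,1]$, all independent.
\begin{enumerate}
\item If $\psi$ has coordinates $\sqrt{u_l}\,e^{i\theta_l}$ in some orthonormal basis, then $\psi$ is uniform on the unit sphere of $\CC^d$, so $\psi\psi^*$ has law $\mu$.
\item $\EE\max_lu_l=H_d/d$.
\item The law of $(1-\beta)u+\beta(1,0,\dots,0)$ has density $v\mapsto d\,v_1$ with respect to the uniform law on $\Delta$.
\end{enumerate}
\end{claim}

The following upper bound is the one found in \cite{WJD}.

\begin{lemma}\label{lem:upper}
If $\eta$ is attainable in dimension $d$, then $\eta\le\eta_d$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_d$ be mutually orthogonal, with $\alpha_j=1$, and take $Z_j=P_j$ in \eqref{eq:criterion}. By Claim \ref{claim:coordinates}, we get $\eta+(1-\eta)/d\le H_d/d$.
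\end{proof}

\section{A truncated mean and its derivative}\label{sec:truncated}

We now prove the inequality behind Theorem \ref{thm:main}. The dimension is still arbitrary. Throughout the section, $X$ has law $\mu$, and $A,N\in\Omega_d$ are fixed projections with $AN=0$.

\subsection{Truncating by a halfspace}

For $0<\varepsilon<1$ put
\[
\cH_\varepsilon=\{Y\in\Omega_d:(1-\varepsilon)\ip NY\ge\varepsilon\ip AY\},
\]
and define a linear map on $\Herm_d$ by
\[
\Gamma_\varepsilon(Y)=K_\varepsilon YK_\varepsilon+\varepsilon\ip AY N,\qquad K_\varepsilon=I-\big(1-\sqrt{1-\varepsilon}\big)A .
\]
In quantum information, $\Gamma_\varepsilon$ is known as an amplitude damping channel.

\begin{lemma}\label{lem:truncated}
We have $\mu(\cH_\varepsilon)=1-\varepsilon$, and every convex $G:\Herm_d\to\RR$ satisfies
\[
\EE[G(X)\mid X\in\cH_\varepsilon]\ge\EE\,G(\Gamma_\varepsilon(X)).
\]
\end{lemma}

\begin{proof}
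Choose an orthonormal basis with $A=e_1e_1^*$ and $N=e_2e_2^*$, and write $X=\psi\psi^*$ as in Claim \ref{claim:coordinates}. The linear map
\[
u\mapsto u'=\big((1-\varepsilon)u_1,\ u_2+\varepsilon u_1,\ u_3,\dots,u_d\big)
\]
preserves the sum of the coordinates and has determinant $1-\varepsilon$. It takes $\Delta$ onto
\[
\Delta'=\{v\in\Delta:(1-\varepsilon)v_2\ge\varepsilon v_1\}.
\]
Hence $\mu(\cH_\varepsilon)=1-\varepsilon$, and $u'$ is uniform on $\Delta'$.

Consider the two vectors
\[
\psi_\pm=K_\varepsilon\psi\pm i\sqrt{\varepsilon u_1}\,e^{i\theta_2}e_2 .
\]
The second coordinate of $\psi_\pm$ is $(\sqrt{u_2}\pm i\sqrt{\varepsilon u_1})e^{i\theta_2}$. So the squared moduli of the coordinates of $\psi_\pm$ are given by $u'$. The phases are those of $\psi$, except that $\theta_2$ is shifted by a function of $u$. Conditionally on $u$, they are therefore still independent and uniform. It follows that each of $X_\pm=\psi_\pm\psi_\pm^*$ has the law of $X$ conditioned on $\cH_\varepsilon$.

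In the average of $X_+$ and $X_-$ the cross terms cancel, leaving
\[
\tfrac12(X_++X_-)=K_\varepsilon XK_\varepsilon+\varepsilon u_1N=\Gamma_\varepsilon(X).
\]
By convexity, $\frac12(G(X_+)+G(X_-))\ge G(\Gamma_\varepsilon(X))$. Take expectations.
\end{proof}

\subsection{Differentiating Lemma \ref{lem:truncated}}

Let $\mu_N$ be the law of $\chi\chi^*$, where $\chi$ is a uniform unit vector in $\ker N$. Define a probability measure and a linear map by
\[
\mathrm d\nu_{A,N}(Y)=(d-1)\ip AY\dd\mu_N(Y),\qquad L_{A,N}(Y)=\ip AYN-\tfrac12(AY+YA).
\]

\begin{proposition}\label{prop:derived}
For every test function $G$,
\[
\EE\,\ip{\nabla G(X)}{X-L_{A,N}(X)}\ge\int G\dd\nu_{A,N}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:truncated} and \eqref{eq:subgradient},
\begin{align*}
\int_{\Omega_d\setminus\cH_\varepsilon}G\dd\mu
&\le\EE\,G(X)-(1-\varepsilon)\,\EE\,G(\Gamma_\varepsilon(X))\\
&\le\EE\,\ip{\nabla G(X)}{X-(1-\varepsilon)\Gamma_\varepsilon(X)}.
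\end{align*}
Since $K_\varepsilon=I-\frac\varepsilon2A+O(\varepsilon^2)$, we have $\Gamma_\varepsilon(X)=X+\varepsilon L_{A,N}(X)+O(\varepsilon^2)$, uniformly on $\Omega_d$. As $\nabla G$ is bounded,
\begin{equation}\label{eq:beforelimit}
\frac1\varepsilon\int_{\Omega_d\setminus\cH_\varepsilon}G\dd\mu\le\EE\,\ip{\nabla G(X)}{X-L_{A,N}(X)}+O(\varepsilon).
\end{equation}

To find the limit of the left-hand side, keep the notation of the previous proof and write
\[
\psi=\sqrt{u_2}\,e^{i\theta_2}e_2+\sqrt{1-u_2}\,\chi .
\]
Here $\chi$ is a uniform unit vector in $\ker N$, independent of $(u_2,\theta_2)$, and $u_2$ has density $(d-1)(1-u_2)^{d-2}$. Put $a=\ip A{\chi\chi^*}$. Then $X\notin\cH_\varepsilon$ exactly when $(1-\varepsilon)u_2<\varepsilon(1-u_2)a$, that is, when
\[
u_2<\frac{\varepsilon a}{1-\varepsilon+\varepsilon a}.
\]
Given $\chi$, this event has probability $(d-1)a\varepsilon+O(\varepsilon^2)$. On it we have $G(X)=G(\chi\chi^*)+O(\sqrt\varepsilon)$, because $G$ is Lipschitz. Both estimates are uniform in $\chi$. So the left-hand side of \eqref{eq:beforelimit} tends to $(d-1)\,\EE[a\,G(\chi\chi^*)]=\int G\dd\nu_{A,N}$ as $\varepsilon\to0$.
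\end{proof}

\section{Partitions of projective space}\label{sec:partitions}

As before, $X$ denotes a random projection with law $\mu$.

\subsection{The qutrit case}

Let $d=3$ and fix a frame. Define an operator on $\Herm_3$ by
\[
T(Y)=\sum_j\alpha_j\ip{P_j}{Y}P_j=\sum_j\alpha_jP_jYP_j .
\]
It is self-adjoint and positive semidefinite, and $T(I)=I$. We shall need one inequality in addition to Proposition \ref{prop:derived}.

\begin{lemma}\label{lem:reflection}
For every test function $G$, we have $\EE\,\ip{\nabla G(X)}{X-T(X)}\ge0$.
\end{lemma}

\begin{proof}
The matrix $U_j=I-2P_j$ is Hermitian and unitary, so $U_jXU_j$ has law $\mu$. By \eqref{eq:subgradient},
\[
\EE\,\ip{\nabla G(X)}{X-U_jXU_j}\ge\EE\,G(X)-\EE\,G(U_jXU_j)=0 .
\]
By \eqref{eq:frame},
\[
\sum_j\alpha_j(X-U_jXU_j)=\sum_j\alpha_j(2P_jX+2XP_j-4P_jXP_j)=4\big(X-T(X)\big).\qedhere
\]
\end{proof}

If $P_j\ne P_k$, let $N_{jk}=N_{kj}\in\Omega_3$ be the projection onto the line orthogonal to the ranges of both, and put
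\[
w_{jk}=w_{kj}=\tfrac16\,\alpha_j\alpha_k\big(1-\ip{P_j}{P_k}\big).
\]
The last expression vanishes when $P_j=P_k$, and such pairs are omitted from the sums below.

\begin{lemma}\label{lem:sums}
For every $j$,
\[
\sum_kw_{jk}=\frac{\alpha_j}3,\qquad
\sum_kw_{jk}P_k=\frac{\alpha_j}6\big(I-T(P_j)\big),\qquad
\sum_kw_{jk}N_{jk}=\frac{\alpha_j}6(I-P_j).
\]
In particular, $\sum_{j,k}w_{jk}=1$.
\end{lemma}

\begin{proof}
The first identity holds because $\sum_k\alpha_k=3$ and $\sum_k\alpha_k\ip{P_j}{P_k}=1$. The second follows from \eqref{eq:frame} and the definition of $T$.

For the third, put $Q=I-P_j$. The matrix $QP_kQ$ has trace $1-\ip{P_j}{P_k}$, and it is zero if $P_k=P_j$. Otherwise it vanishes on the ranges of $P_j$ and $N_{jk}$, and so
\[
QP_kQ=\big(1-\ip{P_j}{P_k}\big)(Q-N_{jk}).
\]
Multiplying by $\alpha_j\alpha_k/6$ and summing over $k$ gives $\frac{\alpha_j}6Q=\frac{\alpha_j}3Q-\sum_kw_{jk}N_{jk}$.
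\end{proof}

Write $\nu_{jk}=\nu_{P_j,N_{jk}}$, and let $\nu=\sum_{j,k}w_{jk}\nu_{jk}$, where the sum runs over ordered pairs. The next two lemmas bound $\int G\dd\nu$ from above and from below. Both bounds involve the operator
\[
R(Y)=\frac{14\,Y+T(Y)}{10}-\frac{\tr Y}{6}\,I .
\]

\begin{lemma}\label{lem:above}
For every test function $G$, we have $\int G\dd\nu\le\EE\,G(R(X))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sums} and \eqref{eq:frame},
\begin{align*}
\sum_{j,k}w_{jk}L_{P_j,N_{jk}}(X)
&=\frac16\sum_j\alpha_j\big(\ip{P_j}X(I-P_j)-P_jX-XP_j\big)\\
&=\frac16\big((\tr X)I-T(X)-2X\big).
\end{align*}
Averaging Proposition \ref{prop:derived} with the weights $w_{jk}$ therefore yields
\[
\int G\dd\nu\le\EE\,\Big\langle\nabla G(X),\ \frac43X+\frac16T(X)-\frac{\tr X}6I\Big\rangle .
\]
By Lemma \ref{lem:reflection}, the right-hand side does not decrease if we add $\frac1{15}(X-T(X))$ to the second argument. Since $\frac43+\frac1{15}=\frac{14}{10}$ and $\frac16-\frac1{15}=\frac1{10}$, we get
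\[
\int G\dd\nu\le\EE\,\ip{\nabla G(X)}{R(X)}\le\EE\,G(R(X)),
\]
where the last step is \eqref{eq:subgradient}.
\end{proof}

For the lower bound we cut each $\nu_{jk}$ by a halfspace. The cut is the one used in Barrett's model \cite{Barrett} in dimension two.

\begin{lemma}\label{lem:below}
Let $B_j=\frac5{12}P_j+\frac7{12}\cdot\frac I3$. For every test function $G$,
\[
\int G\dd\nu\ge\sum_j\frac{\alpha_j}3\,G(R(B_j)).
\]
\end{lemma}

\begin{proof}
Let $Y$ have law $\mu_{N_{jk}}$ and put $t=\ip{P_j}Y$. By Claim \ref{claim:coordinates}, applied in the plane $\ker N_{jk}$, the variable $t$ is uniform on $[0,1]$ and
\[
\EE[Y\mid t]=tP_j+(1-t)(I-N_{jk}-P_j)=(2t-1)P_j+(1-t)(I-N_{jk}).
\]
The density of $\nu_{jk}$ with respect to $\mu_{N_{jk}}$ is $2t$. Integrating over $t$, we find
\begin{align*}
V_{jk}^+&:=\int_{\{t\ge1/2\}}Y\dd\nu_{jk}=\frac5{12}P_j+\frac16(I-N_{jk}),\\
V_{jk}^-&:=\int_{\{t<1/2\}}Y\dd\nu_{jk}=-\frac1{12}P_j+\frac16(I-N_{jk}).
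\end{align*}
Assign the first part of $\nu_{jk}$ to the index $j$, and the second part to $k$. By Jensen's inequality, subadditivity and the symmetry of $w_{jk}$,
\begin{equation}\label{eq:assign}
\int G\dd\nu\ge\sum_{j,k}w_{jk}\big(G(V_{jk}^+)+G(V_{jk}^-)\big)\ge\sum_jG\Big(\sum_kw_{jk}(V_{jk}^++V_{kj}^-)\Big).
\end{equation}
Lemma \ref{lem:sums} gives
\begin{align*}
\sum_kw_{jk}(V_{jk}^++V_{kj}^-)
&=\sum_kw_{jk}\Big(\frac5{12}P_j-\frac1{12}P_k+\frac13(I-N_{jk})\Big)\\
&=\frac{\alpha_j}{72}\Big(10P_j-\big(I-T(P_j)\big)+4(I+P_j)\Big)\\
&=\frac{\alpha_j}3\cdot\frac{14P_j+T(P_j)+3I}{24}.
\end{align*}
On the other hand, $R(I)=I$, and so
\[
R(B_j)=\frac{14P_j+T(P_j)}{24}-\frac5{72}I+\frac7{36}I=\frac{14P_j+T(P_j)+3I}{24}.
\]
Thus the $j$-th term on the right of \eqref{eq:assign} equals $\frac{\alpha_j}3G(R(B_j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Lemma \ref{lem:upper}. For sufficiency, fix a frame. The operator $T$ is self-adjoint and fixes $I$, so it preserves the subspace of traceless matrices. On that subspace $R=(14+T)/10$ is positive definite. Together with $R(I)=I$, this shows that $R$ is invertible.

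Let $F$ be a test function. Then $G=F\circ R^{-1}$ is also a test function, and Lemmas \ref{lem:below} and \ref{lem:above} give
\[
\sum_j\frac{\alpha_j}3F(B_j)\le\int G\dd\nu\le\EE\,F(X).
\]
This is \eqref{eq:enough} with $\eta=5/12$. Apply Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qutrit}]
We first argue in any dimension $d$. Let $\eta$ be attainable, and let $M$ be a POVM. The spectral decompositions of the $M_i$ together form a frame. Take a partition as in \eqref{eq:target}, and let $D_i$ be the union of the cells which come from $M_i$. Then
\[
M_i^\eta=d\int_{D_i}X\dd\mu .
\]
So every $M^\eta$ is a coarse-graining of the single measurement $D\mapsto d\int_DX\dd\mu$. Moreover,
\[
\tr_1\big((M_i\otimes I)\rho_\eta\big)=\frac1d(M_i^\eta)^{\mathsf T}=\int_{D_i}X^{\mathsf T}\dd\mu ,
\]
so $\rho_\eta$ is unsteerable for all POVMs. If $M'$ is a second POVM, then
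\[
\tr\big((M_i\otimes M'_l)\rho_\eta\big)=\int\mathbf 1_{D_i}(X)\ip{M'_l}{X^{\mathsf T}}\dd\mu(X),
\]
which is a local hidden variable model.

By Theorem \ref{thm:main}, it follows that (1) implies (2), (3) and the last assertion. Conversely, (2) implies (3) by \cite{QVB,UMG}. Finally, (3) implies (1), since for $\eta>\eta_3$ the state $\rho_\eta$ is steerable already with projective measurements \cite{WJD}.
\end{proof}

\subsection{A bound in every dimension}

Here we use a variant of Lemma \ref{lem:truncated} in which the indicator of a halfspace is replaced by a linear weight.

\begin{lemma}\label{lem:bias}
Let $P\in\Omega_d$, and let $\beta$ be as in Claim \ref{claim:coordinates} and independent of $X$. Every convex $G:\Herm_d\to\RR$ satisfies
\[
d\,\EE\big[\ip PX\,G(X)\big]\ge\EE\,G\big((1-\beta)X+\beta P\big).
\]
\end{lemma}

\begin{proof}
Choose a basis with $P=e_1e_1^*$, write $X=\psi\psi^*$ as in Claim \ref{claim:coordinates}, and put
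\[
\psi_\pm=\sqrt{1-\beta}\,\psi\pm i\sqrt\beta\,e^{i\theta_1}e_1 .
\]
The squared moduli of the coordinates of $\psi_\pm$ are $(1-\beta)u+\beta(1,0,\dots,0)$. Given $u$ and $\beta$, the phases are independent and uniform. By part (3) of the claim, each of $X_\pm=\psi_\pm\psi_\pm^*$ has density $d\ip P\cdot$ with respect to $\mu$. Their average is $(1-\beta)X+\beta P$, and we conclude by convexity.
\end{proof}

Let $\beta_1,\beta_2,\dots$ be independent copies of $\beta$, and put
\[
r_k=\prod_{l\le k}(1-\beta_l),\qquad W_k=\beta_kr_{k-1},\qquad r_0=1 .
\]
Then $r_k\to0$ and $\sum_kW_k=1$ almost surely. These are the stick-breaking weights in Sethuraman's construction of the Dirichlet process \cite{Sethuraman}. The following claim is proved in Appendix \ref{sec:appendix}.

\begin{claim}\label{claim:largest}
We have $\EE\max_kW_k=\lambda_d\ge\big(\ln d-\ln(1+\ln d)-1\big)/d$.
\end{claim}

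\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix a frame. Let $J_1,J_2,\dots$ be independent indices with $\Pr(J_k=j)=\alpha_j/d$, independent also of $X$ and the $\beta_k$. We have $\sum_j\alpha_j\ip{P_j}X=1$. Averaging Lemma \ref{lem:bias} over $P=P_{J_1}$ therefore gives
\[
\EE\,G(X)\ge\EE\,G\big((1-\beta_1)X+\beta_1P_{J_1}\big)
\]
for every convex $G$.

Let $F$ be a test function. Condition on the first $k$ pairs $(\beta_l,J_l)$, and apply the last inequality, with the next pair, to the convex function $Y\mapsto F(\sum_{l\le k}W_lP_{J_l}+r_kY)$. By induction,
\[
\EE\,F(X)\ge\EE\,F\Big(\sum_{l\le k}W_lP_{J_l}+r_kX\Big)\qquad\text{for all }k .
\]
By bounded convergence, $\EE\,F(X)\ge\EE\,F(S)$, where $S=\sum_lW_lP_{J_l}$.

Let $\kappa$ be the first index at which $W_k$ is maximal. The weights are independent of the indices $J_l$, and $\EE P_{J_l}=I/d$. Hence $\Pr(J_\kappa=j)=\alpha_j/d$ and, by Claim \ref{claim:largest},
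\[
\EE[S\mid J_\kappa=j]=\lambda_dP_j+(1-\lambda_d)\frac Id .
\]
Jensen's inequality now gives \eqref{eq:enough} with $\eta=\lambda_d$, so every $\eta\in[0,\lambda_d]$ is attainable. Joint measurability and unsteerability follow as in the proof of Corollary \ref{cor:qutrit}. The two bounds on $\lambda_d$ come from Claim \ref{claim:largest} and Lemma \ref{lem:upper}.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}

\subsection{}
Proposition \ref{prop:derived} holds in every dimension. What is special about $d=3$ is that a hyperplane is spanned by two frame vectors, so that $T$ is the only operator which appears after averaging. For $d\ge4$ one also meets averages over the spans of three or more frame vectors, and we do not know how to cancel the errors which they produce.

\subsection{}
The following statement would answer Problem \ref{prob:main} in all dimensions. Let $f_1,\dots,f_d$ be a random orthonormal basis. Assume that the conditional mean of $f_lf_l^*$, given $f_1,\dots,f_{l-1}$, is proportional to the projection onto the orthogonal complement of these vectors. Let $u_1^\downarrow\ge\dots\ge u_d^\downarrow$ be the ordered coordinates of an independent uniform point of $\Delta$. Is it true that
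\[
\EE\,G\Big(\sum_lu_l^\downarrow f_lf_l^*\Big)\le\int G\dd\mu
\]
for every convex $G$? Drawing $f_1f_1^*$ from a frame and conditioning on it would give \eqref{eq:enough} with $\eta=\eta_d$.

\subsection{}
The partitions in Theorem \ref{thm:main} come from a separation argument. It would be useful to have a simple explicit rule, possibly randomized, which assigns a point of $\Omega_3$ to its cell.

\appendix
\section{}\label{sec:appendix}

\begin{proof}[Proof of Claim \ref{claim:coordinates}]
Let $g$ be a standard complex Gaussian vector in $\CC^d$. Then $g/|g|$ is uniform on the sphere. The variables $\xi_l=|g_l|^2$ are standard exponentials, the phases of the $g_l$ are uniform, and all of these are independent. With $s=\sum_l\xi_l$, the vector $u=(\xi_l/s)$ is uniform on $\Delta$ and independent of $s$. This proves (1). It also gives
\[
d\,\EE\max_lu_l=\EE\max_l\xi_l=\int_0^\infty\big(1-(1-e^{-x})^d\big)\dd x=H_d ,
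\]
which is (2).

Let $\xi_0$ be another independent standard exponential. Then $\beta=\xi_0/(\xi_0+s)$ has the stated density and is independent of $u$, and
\[
(1-\beta)u+\beta(1,0,\dots,0)=\frac{(\xi_0+\xi_1,\xi_2,\dots,\xi_d)}{\xi_0+s}.
\]
This vector has the Dirichlet law with parameters $(2,1,\dots,1)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:largest}]
We use the classical description of the Poisson--Dirichlet law \cite[Chapter 9]{Kingman}. Let $\zeta_1>\zeta_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $d\,e^{-x}/x$, and let $s$ be their sum. Then $s$ has mean $d$ and is independent of the sequence $(\zeta_k/s)$. This sequence has the law of the decreasing rearrangement of $(W_k)$.

Since $\Pr(\zeta_1\le x)=e^{-dE_1(x)}$, we get
\[
\EE\max_kW_k=\frac{\EE\zeta_1}{d}=\frac1d\int_0^\infty x\cdot\frac{d\,e^{-x}}x\,e^{-dE_1(x)}\dd x=\lambda_d .
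\]
By Jensen's inequality,
\[
E_1(x)=e^{-x}\int_0^\infty\frac{e^{-y}}{x+y}\dd y\ge\frac{e^{-x}}{1+x}.
\]
Put $x_0=\ln d-\ln(1+\ln d)$, which lies in $[0,\ln d]$. For $0<x\le x_0$ we have $dE_1(x)\ge e^{x_0-x}\ge x_0-x$. Therefore
\[
d\lambda_d=\EE\zeta_1\ge\int_0^{x_0}\big(1-e^{-dE_1(x)}\big)\dd x\ge\int_0^{x_0}\big(1-e^{-(x_0-x)}\big)\dd x\ge x_0-1 .\qedhere
\]
\end{proof}

\end{document}
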